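\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sm}{\setminus}
\newcommand{\dis}{\operatorname{dis}}

\begin{document}

\title[Optimal sample sizes for distance matrices]{Optimal sample sizes for comparing metric measure spaces by random distance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gadgil and Krishnapur showed that the distance between the laws of the $N\times N$ random distance matrices of two compact metric measure spaces lies, in the limit, between their Gromov-Prokhorov distance and twice that distance. We prove both inequalities for every $N$, without compactness, up to an error that depends on only one of the two spaces. For every bound on the covering numbers of that space, we determine the worst-case error up to absolute constants. It is $\sqrt{K\log K/N}$ for $K$ points and $(\log N/N)^{1/(d+2)}$ in dimension $d$. The logarithm disappears if one Lipschitz constant is relaxed by the factor $3/2$, and no smaller factor will do. We also find the optimal rate at which the distance between the laws converges to its limit, which is Gromov's box distance.
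\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d_X,\mu)$ and $(Y,d_Y,\nu)$ be metric measure spaces, by which we mean complete separable metric spaces carrying Borel probability measures. The mutual distances of $N$ independent points of $X$ form a random matrix, with law $\theta_N^X$. By the reconstruction theorem of Gromov~\cite{Gr} and Vershik~\cite{Ve}, these laws together determine $X$. Gadgil and Krishnapur~\cite{GK} introduced a L\'evy-Prokhorov distance $D_N(X,Y)$ between $\theta_N^X$ and $\theta_N^Y$. Their main theorem says that, for compact $X$ and $Y$,
$$d_{GHP}(X,Y)\leq\liminf_{N\to\infty} D_N(X,Y)\leq \limsup_{N\to\infty} D_N(X,Y)\leq 2d_{GHP}(X,Y).$$
We keep their notation $d_{GHP}$ for what is usually called the Gromov-Prokhorov distance.

Our goal is to find how large $N$ has to be. The proof in~\cite{GK} needs both samples to approximate the spaces from which they are drawn. We show that the complexity of one of the spaces is irrelevant. Namely, for all $X$, $Y$ and $N$,
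$$d_{GHP}(X,Y)-C\beta_N\leq D_N(X,Y)\leq 2d_{GHP}(X,Y)+N^{-1/2},$$
where $C$ is absolute and $\beta_N\to0$ is an explicit function of the covering numbers of $X$ alone (Theorem~\ref{main}). The sample from $Y$ may be very far from $Y$. If $X$ has $K$ points then $\beta_N$ is of order $\sqrt{K\log K/N}$, and if its covering numbers grow like $\epsilon^{-d}$ then $\beta_N$ is of order $(\log N/N)^{1/(d+2)}$. With $\frac23d_{GHP}$ in place of $d_{GHP}$ on the left, $\beta_N$ can be replaced by the corresponding quantity $\alpha_N$ without the logarithm. When both spaces satisfy the covering bound, $D_N$ is within $C\alpha_N$ of Gromov's box distance.

These estimates are optimal (Theorem~\ref{sharp}). The error $\beta_N$ above, and the error $\alpha_N$ for the box distance, are attained up to absolute constants for every covering bound and every $N$. For covering bounds growing faster than $\log(1/\epsilon)$, we find the order of the error in the lower estimate for every value of the Lipschitz constant.

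We now describe the closest earlier work. Greven, Pfaffelhuber and Winter~\cite[Theorem~5]{GPW} proved by a compactness argument that convergence of all the laws $\theta_N$ implies Gromov-Prokhorov convergence. Our lower estimate is a quantitative form of their theorem. The relation between $d_{GHP}$ and the box distance is due to L\"ohr~\cite{Lo}. The rate $N^{-1/(d+2)}$ for empirical measures in the Prokhorov metric goes back to Dudley~\cite{Du}, and our estimate for the box distance is what one expects on combining \cite{GK}, \cite{Lo} and~\cite{Du}. Xu and Wu~\cite{XW} prove an analogous estimate for Gromov-Wasserstein distances, with an error depending on both spaces. The main new points here are the uniformity in $Y$ and the matching examples. For optimal transport with a fixed cost, the principle that the simpler measure governs the sampling error is due to Hundrieser, Staudt and Munk~\cite{HSM}.

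We remark that several of our tools come from computer science. Representing clusters by sample points at the price of a factor $2$, and hiding a few long distances from a sample, are ideas of Alon, Dar, Parnas and Ron~\cite{ADPR}. We combine the first with the sample compression argument of Littlestone and Warmuth~\cite{LW} and with chaining. Our first family of examples is a weighted version of the construction of Cai, F\"urer and Immerman~\cite{CFI}, built on random linear equations as in the work of O'Donnell, Wright, Wu and Zhou~\cite{OWWZ}.

\section{Distances between spaces and between matrices}

In this section we fix the definitions. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line, and $[N]=\{1,\dots,N\}$. We write $\mu_N$ and $\nu_N$ for the empirical measures of samples of $N$ independent points from $\mu$ and $\nu$, and $d_{TV}(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$.

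\subsection{Matchings}
The \emph{distortion} of a Borel set $S\subset X\times Y$ is
$$\dis S=\sup\{|d_X(x,x')-d_Y(y,y')|:(x,y),(x',y')\in S\}.$$
A \emph{matching} on $S$ is a measure $\gamma$ concentrated on $S$ whose marginals are at most $\mu$ and $\nu$. We denote its mass by $|\gamma|$ and refer to $\dis S$ as its distortion. Every matching extends to a coupling of $\mu$ and $\nu$. Hence, by L\"ohr's theorem~\cite[Theorem~3.1]{Lo} in the form given in~\cite[Section~3]{Ja}, the box distance and the Gromov-Prokhorov distance are
\begin{equation}\label{defs}
\begin{split}
\square(X,Y)&=\inf_{S,\gamma}\max\{\dis S,\,1-|\gamma|\},\\
d_{GHP}(X,Y)&=\inf_{S,\gamma}\max\{\tfrac12\dis S,\,1-|\gamma|\}.
\end{split}
\end{equation}
Both satisfy the triangle inequality and are at most $1$, and $d_{GHP}\leq\square\leq2d_{GHP}$.

For $A\subset X$, let $S(A)$ be the set of points of $Y$ related by $S$ to a point of $A$. If $X$ is finite, the largest mass of a matching on $S$ is
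\begin{equation}\label{cut}
\min_{A\subset X}\big(\mu(X\sm A)+\nu(S(A))\big).
\end{equation}
This is the max-flow min-cut theorem, applied to the finite partition of $Y$ generated by the sets $S(\{x\})$. In particular, the largest mass is $1$-Lipschitz in each of $\mu$ and $\nu$ with respect to $d_{TV}$.

\subsection{Distributions on matrices}
The pseudo-metric of~\cite{GK} on symmetric $N\times N$ matrices is
$$d_\pi(A,B)=\min_{\sigma,I}\max\Big\{1-\frac{|I|}{N},\ \max_{i,j\in I}|A_{\sigma(i)\sigma(j)}-B_{ij}|\Big\},$$
where $\sigma$ is a permutation of $[N]$ and $I\subset[N]$. We put
$$D_N(X,Y)=d_P(\theta_N^X,\theta_N^Y;d_\pi).$$
This is the infimum of those $r>0$ for which there are jointly distributed matrices $M_N^X$ and $M_N^Y$, with laws $\theta_N^X$ and $\theta_N^Y$, such that $P(d_\pi(M_N^X,M_N^Y)>r)\leq r$. It satisfies the triangle inequality and is at most $d_{TV}(\theta_N^X,\theta_N^Y)$. By taking conditional distributions, any coupling of the matrices lifts to a coupling of the samples.

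If $S$ carries a matching $\gamma$ of the empirical measures of samples $(x_i)$ and $(y_j)$, then
\begin{equation}\label{birk}
d_\pi(M_N^X,M_N^Y)\leq\max\{\dis S,\,1-|\gamma|\}.
\end{equation}
Indeed, as in~\cite[Section~4]{GK}, $N\gamma$ gives a doubly substochastic matrix supported on $\{(i,j):(x_i,y_j)\in S\}$. This is an average of partial permutation matrices, one of which has at least $N|\gamma|$ non-zero entries.

\subsection{Covering bounds}
\begin{definition}
A \emph{covering bound} is a non-increasing function $\kappa:(0,1)\to\{4,5,\dots\}$. The class $\X(\kappa)$ consists of the spaces which, for each $\epsilon\in(0,1)$, can be covered up to measure $\epsilon$ by at most $\kappa(\epsilon)$ Borel sets of diameter at most $\epsilon$. With $\inf\emptyset=1$, we put
\begin{align*}
\alpha_N&=\inf\{\epsilon\in(0,1):\kappa(\epsilon)\leq N\epsilon^2\},\\
\beta_N&=\inf\{\epsilon\in(0,1):\kappa(\epsilon)\log\kappa(\epsilon)\leq N\epsilon^2\}.
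\end{align*}
\end{definition}

By separability, every metric measure space belongs to some $\X(\kappa)$. We always have $N^{-1/2}\leq\alpha_N\leq\beta_N$ and $\beta_N\to0$. If $\kappa$ is a constant $K$, then $\alpha_N=\min(1,\sqrt{K/N})$ and $\beta_N=\min(1,\sqrt{K\log K/N})$. If $\kappa(\epsilon)\asymp\epsilon^{-d}$ with $d>0$, then $\alpha_N\asymp N^{-1/(d+2)}$ and $\beta_N\asymp(\log N/N)^{1/(d+2)}$.

\section{Deviations of samples}

We shall need to compare $\nu_N(E)$ with $\nu(E)$ for sets $E$ that depend on a few points of the sample $y_1,\dots,y_N$. A \emph{$K$-rule} is a random set of the form $\{y:(y,y_{i_1},\dots,y_{i_k})\in V\}$, where $0\leq k\leq K$, and the indices $i_1,\dots,i_k$ and the Borel set $V\subset Y^{k+1}$ are not random.

\begin{lemma}\label{dev}
Consider a family of at most $e^H$ $K$-rules, where $H\geq K\geq1$. Define its \emph{deviation} to be
$$\eta=\max_E\big(\sqrt{\nu_N(E)}-\sqrt{\nu(E)}\big)_+.$$
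Then $\|\eta\|_4=(\E\eta^4)^{1/4}\leq C\sqrt{H/N}$, and each $E$ in the family satisfies
\begin{equation}\label{transfer}
\nu(E)\geq u-2\eta\sqrt u\qquad\text{whenever }0\leq u\leq\nu_N(E).
\end{equation}
\end{lemma}
\begin{proof}
If $B$ is a $Binomial(N,p)$ variable and $q\geq p>0$, the Chernoff bound and the inequality $\log(q/p)\geq2(1-\sqrt{p/q})$ give
$$P(B\geq Nq)\leq e^{-N(q\log(q/p)-q+p)}\leq e^{-N(\sqrt q-\sqrt p)^2}.$$
Given the points that define $E$, the number of other sample points in $E$ is dominated by a $Binomial(N,\nu(E))$ variable. A union bound therefore gives $P(\eta>\sqrt{K/N}+v)\leq e^{H-Nv^2}$ for $v>0$, and integration gives the bound on $\|\eta\|_4$.

If $\sqrt u\geq\eta$, then $\nu(E)\geq(\sqrt u-\eta)^2$, which implies~\eqref{transfer}. Otherwise the right side of~\eqref{transfer} is at most $0$.
\end{proof}

\section{Comparison with a finite space}

In this section we turn a coupling of two samples into a matching of the spaces, assuming only that $X$ is finite.

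\begin{theorem}\label{finite}
Suppose $X$ has at most $K$ points, $K\geq2$. For every metric measure space $Y$ and every $N$,
\begin{enumerate}
\item $d_{GHP}(X,Y)\leq D_N(X,Y)+C\sqrt{K\log K/N}$.
\item $d_{GHP}(X,Y)\leq \frac32D_N(X,Y)+C\sqrt{K/N}$.
\item If $Y$ also has at most $K$ points, $\square(X,Y)\leq D_N(X,Y)+C\sqrt{K/N}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $D_N(X,Y)<1$. It suffices to prove the estimates with any $r\in(D_N(X,Y),1)$ in place of $D_N(X,Y)$. Put $s=1-r$.

Couple the samples so that the event $G=\{d_\pi(M_N^X,M_N^Y)\leq r\}$ has probability at least $s$. On $G$, choose $\sigma$ and $I$ attaining the minimum in the definition of $d_\pi$, and give $y_i$ the \emph{label} $a_i=x_{\sigma(i)}$ for $i\in I$. Then
\begin{equation}\label{labels}
|d_X(a_i,a_j)-d_Y(y_i,y_j)|\leq r\qquad\text{for }i,j\in I.
\end{equation}
The measure $p=\frac1N\sum_{i\in I}\delta_{a_i}$ satisfies $p\leq\mu_N$ and $p(X)\geq s$. Now reorder the points $y_i$ by an independent uniform permutation, carrying along the set $I$ and the labels. The points $y_i$ are still independent with law $\nu$, and $G$ and $p$ are unchanged.

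Let $\eta_0$ be the deviation, for the sample from $\mu$, of the family of all subsets of $X$. By Lemma~\ref{dev} and $P(G)\geq s$,
\begin{equation}\label{etazero}
\E(\eta_0\sqrt s\mid G)\leq(\E\eta_0^2)^{1/2}\leq C\sqrt{K/N}.
\end{equation}

We first prove (3). Let $\eta_0'$ be the deviation of the family of all subsets of $Y$, which also satisfies~\eqref{etazero}. On $G$, the set $S=\{(a_i,y_i):i\in I\}$ has distortion at most $r$, and $\mu_N(X\sm A)+\nu_N(S(A))\geq s$ for all $A\subset X$. This inequality persists if each term is replaced by its minimum with $s$. So by~\eqref{transfer} and~\eqref{cut}, $S$ carries a matching of $\mu$ and $\nu$ of mass at least $s-2(\eta_0+\eta_0')\sqrt s$. For some outcome in $G$ this is at least $s-C\sqrt{K/N}$, proving (3).

Now let $Y$ be arbitrary. On $G$, for $a\in X$, let $i(a)$ be the first index in $I$ with label $a$, and put $i(a)=\infty$ if there is none. To prove (1), let $S$ consist of the pairs $(a,y)$ with $i(a)<\infty$ and
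$$|d_Y(y,y_{i(b)})-d_X(a,b)|\leq r\qquad\text{for all $b$ with }i(b)\leq i(a).$$
If $(a,y),(b,y')\in S$ and $i(b)\leq i(a)$, then $d_Y(y',y_{i(b)})\leq r$, so $|d_Y(y,y')-d_X(a,b)|\leq2r$. Thus $\dis S\leq2r$. To prove (2), we instead let $S$ consist of the pairs $(a,y)$ with $i(a)<\infty$ and $d_Y(y,y_{i(a)})\leq r$. Then $\dis S\leq3r$ by~\eqref{labels}. In both cases $(a_i,y_i)\in S$ for all $i\in I$, so that
\begin{equation}\label{hall}
\nu_N(S(A))\geq p(A)\qquad\text{for all }A\subset X.
\end{equation}

A union bound over all the indices $i(a)$ would cost $K\log N$. To avoid this, we use the fact that labels which appear late carry little mass. Let $m_0=0$ and $m_\ell=2^\ell K$ for $\ell\geq1$. For $A\subset X$ put $A_\ell=\{a\in A:i(a)\leq m_\ell\}$, and for $\ell\geq1$ put
$$E_\ell(A)=S(A_\ell)\sm S(A_{\ell-1}),\qquad \tau_\ell=p(\{a:i(a)>m_{\ell-1}\}).$$

\begin{lemma}\label{layers}
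We have $\E(\tau_\ell\mid G)\leq2^{1-\ell}$. Further, on $G$, for every $A\subset X$,
$$\sum_{\ell\geq1}\min\{\nu_N(E_\ell(A)),\tau_\ell\}\geq p(A).$$
\end{lemma}
\begin{proof}
The first claim is clear for $\ell=1$. For $\ell\geq2$, condition on everything except the random reordering. Then $i(a)>m$ has probability at most $(1-p(a))^m$, and $p(a)(1-p(a))^m\leq1/m$. Summing over $a$ gives the bound $K/m_{\ell-1}=2^{1-\ell}$.

By~\eqref{hall}, $\sum_{k\leq\ell}\nu_N(E_k(A))\geq p(A_\ell)$. If $\nu_N(E_\ell(A))\leq\tau_\ell$ for all $\ell$, the second claim follows on taking $\ell$ large. Otherwise, take the first $\ell$ for which this fails. The first $\ell$ terms then add up to at least $p(A_{\ell-1})+\tau_\ell\geq p(A)$.
\end{proof}

We next count the possible descriptions of $E_\ell(A)$. In case (1), it is specified by $A$ and by the values of those $i(a)$ that are at most $m_\ell$. This gives at most $(2(m_\ell+1))^K$ descriptions. In case (2), it is specified by the unordered set $\{i(a):a\in A_\ell\}$. This gives at most $\sum_{k\leq K}\binom{m_\ell}{k}\leq(2^\ell e)^K$ descriptions. Each fixed description defines a $K$-rule on the whole probability space. Let $\eta_\ell$ be the deviation of this family of rules. By Lemma~\ref{dev},
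$$\|\eta_\ell\|_4\leq C\sqrt{\ell H/N},$$
where $H=K\log K$ in case (1) and $H=K$ in case (2).

Put $t_\ell=\min(s,\tau_\ell)$. As $p\leq\mu_N$ and $p(X)\geq s$, Lemma~\ref{layers} shows that on $G$, for every $A$,
$$\min\{\mu_N(X\sm A),s\}+\sum_{\ell\geq1}\min\{\nu_N(E_\ell(A)),t_\ell\}\geq s.$$
We apply~\eqref{transfer} to each term. The sets $E_\ell(A)$ partition $S(A)$, so
$$\mu(X\sm A)+\nu(S(A))\geq s-Z,\qquad\text{where } Z=2\eta_0\sqrt s+2\sum_{\ell\geq1}\eta_\ell\sqrt{t_\ell}.$$
Now $\E(\eta_\ell^2\mid G)\leq s^{-1/2}\|\eta_\ell\|_4^2$, while $\E(t_\ell\mid G)\leq\min(s,2^{1-\ell})\leq s^{1/2}2^{(1-\ell)/2}$. The Cauchy-Schwarz inequality and~\eqref{etazero} give
$$\E(Z\mid G)\leq C\sqrt{K/N}+C\sum_{\ell\geq1}2^{(1-\ell)/4}\sqrt{\ell H/N}\leq C\sqrt{H/N}.$$
Fix an outcome in $G$ with $Z\leq C\sqrt{H/N}$. By~\eqref{cut}, the corresponding set $S$ carries a matching of mass at least $1-r-C\sqrt{H/N}$. Both (1) and (2) now follow from~\eqref{defs}.
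\end{proof}

\section{The Lipschitz correspondence for every sample size}

We can now prove the main estimates.

\begin{theorem}\label{main}
Let $X\in\X(\kappa)$ and let $Y$ be any metric measure space. For every $N\geq1$,
\begin{enumerate}
\item $D_N(X,Y)\leq\square(X,Y)+N^{-1/2}\leq2d_{GHP}(X,Y)+N^{-1/2}$.
\item $d_{GHP}(X,Y)\leq D_N(X,Y)+C\beta_N$.
\item $d_{GHP}(X,Y)\leq\frac32D_N(X,Y)+C\alpha_N$.
\item If also $Y\in\X(\kappa)$, then $|D_N(X,Y)-\square(X,Y)|\leq C\alpha_N$.
\end{enumerate}
In particular, $D_N(X,Y)\to\square(X,Y)$ for any two metric measure spaces.
\end{theorem}
\begin{proof}
Let $r>\square(X,Y)$. There is a coupling of $\mu$ and $\nu$ giving mass at least $1-r$ to a set $S$ with $\dis S\leq r$. Sample $N$ independent pairs from it, and let $B$ be the number outside $S$. Then $d_\pi(M_N^X,M_N^Y)\leq\max(r,B/N)$. The mean and variance of $B$ are at most $Nr$, so Chebyshev's inequality gives $P(B/N>r+N^{-1/2})\leq r$. This proves (1).

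Next, let $\epsilon\in(0,1)$ satisfy the condition in the definition of $\beta_N$ for (2), or of $\alpha_N$ for (3) and (4). If there is no such $\epsilon$, the claims are trivial. Cover $X$ up to measure $\epsilon$ by at most $K=\kappa(\epsilon)$ disjoint Borel sets of diameter at most $\epsilon$. Map each set to one of its points, and map the rest of $X$ to any one of these points. Let $\widehat X$ be the image, with the pushforward measure. The graph of the map over the covered part shows that $\square(X,\widehat X)\leq2\epsilon$. As $N^{-1/2}\leq\epsilon$, (1) gives $D_N(X,\widehat X)\leq3\epsilon$.

Apply Theorem~\ref{finite} to $\widehat X$ and $Y$, or for (4) to $\widehat X$ and the analogous space $\widehat Y$. By the triangle inequalities, and by (1) for the other direction of (4), we obtain the claims with error $C\epsilon$. Take the infimum over $\epsilon$. The last statement holds because any two spaces lie in a common class $\X(\kappa)$.
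\end{proof}

Unlike (2) and (3), the convergence to the box distance is not uniform in $Y$.

\begin{example}
Let $X$ be a point. Let $Y$ consist of $k$ pairs of points with the uniform measure, the distance being $1/2$ within a pair and $1/4$ otherwise. Then $\square(X,Y)=1/2$. If $k$ is large compared with $N^2$, a sample is unlikely to contain a pair, so $D_N(X,Y)\leq1/4$.
\end{example}

\section{Spaces that samples fail to separate}

It is not enough, for optimality, to find spaces that are far from their samples, because the two samples may be coupled in any way. We give two constructions. Both use the following form of the robust asymmetry of random graphs (compare \cite{OWWZ,GW}).

\begin{lemma}\label{colour}
Let $q,J\geq2$ and $M=\lceil30q^2\log J\rceil$. There is a colouring $\chi$ of the two-element subsets of $[J]$ by $q$ colours such that, for every $A\subset[J]$ with $|A|\geq M$ and every injection $\varphi:A\to[J]$,
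\begin{enumerate}
\item for each colour $f$, some pair $e\subset A$ has $\chi(e)=\chi(\varphi e)=f$;
\item if $\varphi$ has no fixed point, some pair $e\subset A$ has $\chi(e)\neq\chi(\varphi e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $|A|=M$. Colour the pairs independently and uniformly. Fix $A$, $\varphi$ and one of the $q+1$ requirements. At least $M(M-2)/2$ pairs $e\subset A$ each meet the requirement with probability at least $q^{-2}$; in (2) we omit the at most $M/2$ pairs with $\varphi e=e$. The event for $e$ shares a random colour only with the events for $\varphi e$ and $\varphi^{-1}e$. Hence we can select a third of the events so that they are independent. The probability of any failure is thus at most $(q+1)J^{2M}\exp(-M(M-2)/(6q^2))<1$.
\end{proof}

In the rest of this section, $0<\epsilon\leq1/2$, and $W=N\epsilon^2$ is assumed to exceed a sufficiently large absolute constant.

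\subsection{Two measures on one finite space}

\begin{proposition}\label{parity}
There are a number $h\in[c\epsilon,\epsilon]$ and spaces $X=(Z,d,\mu)$ and $Y=(Z,d,\nu)$ such that
\begin{enumerate}
\item $Z$ has at most $W$ points and diameter at most $\epsilon$, and its distances are integer multiples of $h$;
\item every matching of distortion zero has mass at most $1-h$;
\item $d_{TV}(\theta_N^X,\theta_N^Y)\leq e^{-cW}$.
\end{enumerate}
In particular, $d_{GHP}(X,Y)\geq h/2$ and $D_N(X,Y)\leq e^{-cW}$.
\end{proposition}
\begin{proof}
Let $n=\lfloor W/48\rfloor$ and $m=6n$, so that $W/16\leq m\leq W/8$. Put $\delta=10^{-4}$. Given maps $v_1,v_2,v_3:[m]\to[n]$, a vector $z\in\F_2^{[3]\times[n]}$ and $j\in[m]$, write
$$z[j]=(z_{1,v_1(j)},z_{2,v_2(j)},z_{3,v_3(j)})\in\F_2^3.$$
For $u\in\F_2^3$, let $|u|=u_1+u_2+u_3\in\F_2$.

\begin{lemma}\label{system}
There are maps $v_k$ and a vector $b\in\F_2^m$ such that any set of at most $\delta m$ of the equations $|z[j]|=b_j$ has a solution, but every $z$ violates more than $m/10$ of the equations.
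\end{lemma}
\begin{proof}
Choose the values $v_k(j)$ independently and uniformly. If $\ell$ given forms $z\mapsto|z[j]|$ add up to zero, then for each $k$ the corresponding $\ell$ values of $v_k$ split into equal pairs. There are at most $\ell^{\ell/2}$ pairings, so this has probability at most $(\ell/n)^{3\ell/2}$. Since
$$\sum_{1\leq\ell\leq\delta m}\binom m\ell(\ell/n)^{3\ell/2}\leq\sum_{\ell\geq1}\big(6e\sqrt{6\delta}\big)^\ell<1,$$
we can make every set of at most $\delta m$ forms linearly independent.

The vectors $(|z[j]|)_{j\in[m]}$ number at most $2^{3n}=2^{m/2}$, and a Hamming ball of radius $m/10$ has at most $2^{0.47m}$ elements. So we can choose $b$ outside all the balls centred at these vectors.
\end{proof}

Let $t=\delta\epsilon/12$ and $h=t/20$. Take $\chi$ from Lemma~\ref{colour} with $J=m$ and colours $1,2$, and put $\chi(j,j)=0$. Let $Z=[m]\times\F_2^3$, and call $\{j\}\times\F_2^3$ the $j$th \emph{block}. The distance between distinct points is
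$$d\big((j,u),(j',u')\big)=h\Big(24+8\chi(j,j')+\sum_{k:\,v_k(j)=v_k(j')}2^{k-1}\mathbf 1_{u_k\neq u'_k}\Big).$$
These values lie in $[24h,47h]$, so $d$ is a metric and (1) holds. Each map $\psi_z(j,u)=(j,u+z[j])$ is an isometry. For $i\in\F_2$, let $P^i(u)=(1+t(-1)^{|u|+i})/8$, and define
$$\mu(j,u)=P^0(u)/m,\qquad\nu(j,u)=P^{b_j}(u)/m.$$

We prove (2). A set of distortion zero is the graph of an isometry $\psi$ defined on a subset of $Z$. A distance determines $\chi(j,j')$, so $\psi$ induces a colour-preserving injection on the set of blocks that meet its domain. By Lemma~\ref{colour}(2), this injection moves fewer than $\lceil120\log m\rceil\leq m/20$ blocks.

Consider two points $(j,u)$ and $(j',u')$ of the domain whose blocks are not moved. If $v_k(j)=v_k(j')$, then $\psi$ preserves $u_k+u'_k$, so it changes $u_k$ and $u'_k$ by the same amount. It follows that there is a single $z$ with $\psi=\psi_z$ at all such points. By Lemma~\ref{system}, at least $m/20$ blocks satisfy $|z[j]|\neq b_j$ and are either not moved or disjoint from the domain. At every point $x$ of such a block, $\min\{\mu(x),\nu(\psi_zx)\}=(1-t)/(8m)$. So each of these blocks has unmatched mass at least $t/m$, and the total unmatched mass is at least $t/20=h$.

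To prove (3), note that the sequence of blocks visited by the sample has the same law for $X$ and $Y$. Condition on it, and suppose block $j$ is visited $N_j$ times. Write
$$(P^i)^{\otimes N_j}=Q_j+R_j^i\qquad(i\in\F_2),$$
where $Q_j$ is the pointwise minimum of the two product measures. Translating all $N_j$ points by $u$ preserves $Q_j$ and takes $R_j^0$ to $R_j^{|u|}$. The mass $\omega_j$ of $R_j^i$ is the total variation distance between the two products. Each $P^i$ has relative entropy at most $t^2$ with respect to the uniform measure. So Pinsker's inequality gives $\omega_j\leq t\sqrt{2N_j}$, whence
$$\sum_j\omega_j\leq t\sqrt{2mN}=\tfrac{\delta}{12}\sqrt{2mW}\leq\delta m/2.$$

The conditional laws of the two samples are
$$\sum_{F\subset[m]}\ \bigotimes_{j\notin F}Q_j\otimes\bigotimes_{j\in F}R_j^0\qquad\text{and}\qquad\sum_{F\subset[m]}\ \bigotimes_{j\notin F}Q_j\otimes\bigotimes_{j\in F}R_j^{b_j}.$$
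If $|F|\leq\delta m$, choose $z$ solving the equations indexed by $F$. The isometry $\psi_z$ carries the term indexed by $F$ in the first sum to that in the second, so these terms induce the same measure on distance matrices. In either sum, the remaining terms have total mass equal to the probability that a sum of independent Bernoulli variables with means $\omega_j$ exceeds $\delta m$. By Hoeffding's inequality this is at most $e^{-\delta^2m/2}$, which gives (3).
\end{proof}

\subsection{The logarithmic factor}

In the next construction a sample from $Y$ has about $K\log K$ independent fluctuations. A relabelling of the $K$ points of $X$ can take advantage of nearly all of them.

\begin{proposition}\label{logex}
There are a number $r\geq c\epsilon$ and finite spaces $X$, $X'$, $Y$ and $Y'$ such that
\begin{enumerate}
\item $X$ and $X'$ have at most $K$ points, where $K\log K\leq W$, and each is a union of two sets of diameter at most $\epsilon$;
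\item $d_{GHP}(X,Y)\geq3r/2$ and $D_N(X,Y)\leq\max(r,3e^{-cW})$;
\item $d_{GHP}(X',Y')\geq D_N(X',Y')+r/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L$ be the largest integer such that $n=8^L$ satisfies $2n\log(2n)\leq W$. Then $L$ is large and $cW\leq nL\leq W\leq N$. Put
$$K=2n,\qquad J=2^L,\qquad r=\tfrac18\sqrt{nL/N},$$
so that $c\epsilon\leq r\leq\epsilon/8$. Take $\chi$ and $M$ from Lemma~\ref{colour}, with the $q=2L$ colours $(k,\pm1)$, $k\in[L]$.

The space $X$ consists of $J$ \emph{groups}, each containing $4^L$ \emph{main} points and $4^L$ \emph{spare} points. A main point has mass $(\frac12+2r)/n$ and a spare point has mass $(\frac12-2r)/n$. Each main point $x$ carries a sign vector $u(x)\in\{\pm1\}^L$, every vector being used $2^L$ times in each group. Let $U(x)$ be the set of $L$ colours $(k,u_k(x))$.

Distinct points in the same group are at distance $r$. Points $x,x'$ in groups $j\neq j'$ are at distance $2r$ if both are main and $\chi(j,j')\notin U(x)\cup U(x')$, and at distance $3r$ otherwise. This is a metric. The space $X'$ is obtained by replacing all the spare points by one point of mass $\frac12-2r$, at distance $10$ from the main points. Thus (1) holds.

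The spaces $Y$ and $Y'$ have the same underlying set, with the uniform measure $\nu$. It consists of $J$ groups, each divided into $4^L$ \emph{clusters}. Each of the $n$ clusters is divided into $q$ \emph{cells}, one of each colour, and each cell has $R$ points. For points $y,y'$ we define $g(y,y')$ and $g^*(y,y')$ as follows. Both are $0$ if the points are in the same cluster, and both are $1$ if they are in different clusters of the same group. If the points are in groups $j\neq j'$, then
\begin{align*}
g(y,y')&=2+\mathbf 1\{\text{at least one of $y,y'$ has colour $\chi(j,j')$}\},\\
g^*(y,y')&=2+\mathbf 1\{\text{both $y$ and $y'$ have colour $\chi(j,j')$}\}.
\end{align*}
Then $g\leq g^*+1$ and
\begin{equation}\label{gstar}
g^*(y,y')\leq g(y,y'')+g(y'',y').
\end{equation}
This is clear if $g^*(y,y')\leq2$. If $g^*(y,y')=3$, then either $y''$ is in a third group and both terms on the right are at least $2$, or one of these terms equals $3$.

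Let $\zeta=r/(4n)$. We \emph{mark} some pairs of distinct points so that any two disjoint sets of at least $\zeta R$ points are joined by a marked pair, while a sample of $N$ points contains a marked pair with probability at most $e^{-W}$. To see that this is possible for large $R$, mark pairs independently with probability $R^{-1/2}$. The first property fails with probability at most $4^{nqR}\exp(-\zeta^2R^{3/2})$. By Markov's inequality, the second fails with probability at most $e^WN^2R^{-1/2}$.

For $\rho\geq r$, let $Y_\rho$ be the space in which distinct points are at distance $2\rho+rg^*$ if they form a marked pair, and $\rho+rg$ otherwise. In either case the distance lies between $\rho+rg$ and $2\rho+rg^*$, so~\eqref{gstar} gives the triangle inequality. We take $Y=Y_r$ and $Y'=Y_{1/2-r}$.

\begin{lemma}\label{population}
A matching between the main points and $Y_\rho$ with distortion less than $2\rho+r$ has mass at most $\frac12+\frac r2$.
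\end{lemma}
\begin{proof}
Say that a main point $x$ \emph{uses} a cell $T$ if the matching gives $\{x\}\times T$ mass at least $\zeta\nu(T)$. In that case $x$ is related to at least $\zeta R$ points of $T$. Discard the mass of $\{x\}\times T$ whenever $x$ does not use $T$. This removes at most $n\zeta=r/4$.

Suppose $x$ and $x'$, possibly equal, use distinct cells $T$ and $T'$. Then they are related to the two points of a marked pair in $T\times T'$, so $2\rho+rg^*(T,T')-d_X(x,x')<2\rho+r$. Distances between main points are multiples of $r$, so
\begin{equation}\label{expand}
d_X(x,x')\geq rg^*(T,T').
\end{equation}
Hence each main point uses cells of only one cluster. Also, the points of group $j$ use cells of only one group $\varphi(j)$, if they use any.

A group of $Y_\rho$ has mass $1/J$. So two or more groups with a common image under $\varphi$ receive on average at most $1/(2J)$. Among the other groups, let $A$ be the set of those that receive more than $1/(2J)$. Note that $\varphi$ is injective on $A$. Each group $j\in A$ has a main point $x_j$ that receives more than $1/(2n)$. Cells have mass $1/(2Ln)$, so $x_j$ uses more than $L$ cells of one cluster. One of these, say $T_j$, has a colour $f_j\notin U(x_j)$.

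Suppose $M$ of the colours $f_j$ are equal to the same colour $f$. By Lemma~\ref{colour}(1), two of the corresponding groups satisfy $\chi(j,j')=\chi(\varphi(j),\varphi(j'))=f$. Then $d_X(x_j,x_{j'})=2r$ and $g^*(T_j,T_{j'})=3$, contradicting~\eqref{expand}. Thus $|A|\leq qM\leq CL^4\leq J/8$. No group receives more than $(\frac12+2r)/J$, so the total mass is at most $\frac r4+\frac12+2r|A|/J\leq\frac12+\frac r2$.
\end{proof}

The spare points have total mass $\frac12-2r$. So a matching of $X$ and $Y$ with distortion less than $3r$ has mass at most $1-3r/2$. A matching of $X'$ and $Y'$ with distortion less than $1-r$ cannot involve both the distant point and a main point, so it has mass at most $\frac12+\frac r2$. By~\eqref{defs},
\begin{equation}\label{far}
d_{GHP}(X,Y)\geq\tfrac32r,\qquad d_{GHP}(X',Y')\geq\tfrac12-\tfrac r2.
\end{equation}

We turn to the samples. An \emph{assignment} is a pair of group-preserving bijections $a\mapsto x_a$ and $a\mapsto x'_a$ from the clusters to the main points and to the spare points. It defines a relation $S$, in which a point of cluster $a$ is related to $x'_a$, and also to $x_a$ if its colour lies in $U(x_a)$. For $(x,y),(x',y')\in S$, the definitions give
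$$d_X(x,x')-rg(y,y')\in\{0,r\}.$$
Here we use that $d_X(x,x')=2r$ prevents $y$ and $y'$ from having the colour $\chi(j,j')$ of their two groups. Hence, when restricted to a sample from $Y_\rho$ with no marked pair, $S$ has distortion at most $\rho$. Let $\Phi$ be the largest mass of a matching of $\mu$ and $\nu_N$ on $S$, maximised over all assignments.

\begin{lemma}\label{overfit}
We have $\E(1-\Phi)\leq r/4$.
\end{lemma}
\begin{proof}
Let $w_a$ be the $\nu_N$-mass of cluster $a$. Let $\xi_{a,k}$ be the $\nu_N$-mass of its cell of colour $(k,1)$ minus that of its cell of colour $(k,-1)$, and let $\Delta_a=\sum_k|\xi_{a,k}|$.

The variable $N\xi_{a,k}$ has second moment $v=N/(nL)\geq1$ and fourth moment at most $v+3v^2\leq4v^2$. By H\"older's inequality, $\E|N\xi_{a,k}|\geq\sqrt v/2$. Further, deleting a sample point changes $\Delta_a$ by at most $1/N$, and only if the point lies in cluster $a$. Using the Efron-Stein inequality for the variance, we obtain
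\begin{equation}\label{moments}
\E\Delta_a\geq\frac{4r}{n},\qquad\E\Delta_a^2\leq\frac{L}{nN}=\Big(\frac{8r}{n}\Big)^2,\qquad\operatorname{Var}\Delta_a\leq\frac1{nN}.
\end{equation}
Also $\E w_a=1/n$ and $\operatorname{Var}w_a\leq1/(nN)$.

Let $u^a$ be the vector of signs of the $\xi_{a,k}$, with ties broken by independent fair coins. The law of the sample is unchanged by exchanging the two cells that define any one $\xi_{a,k}$. So the vectors $u^a$ are independent and uniform. In a given group, the number of clusters with a given sign vector thus has mean $2^L$ and variance at most $2^L$. We can therefore choose an assignment with $u(x_a)=u^a$ for all clusters outside a random set $\mathcal B$ satisfying $\E|\mathcal B|\leq n2^{-L/2}$.

The part of cluster $a$ related to $x_a$ has $\nu_N$-mass
$$p_a=\tfrac12\Big(w_a+\sum_ku_k(x_a)\xi_{a,k}\Big)\geq\tfrac12(w_a+\Delta_a)-\Delta_a\mathbf 1_{a\in\mathcal B}.$$
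Match as much of the cluster as possible to $x_a$, and then as much of the rest as possible to $x'_a$. By the first bound in~\eqref{moments}, the $\mu$-mass left unmatched at these two points is at most
$$\Big(\frac{1/2+2r}{n}-p_a\Big)_++\Big(\frac1n-w_a\Big)_+\leq\tfrac12|\Delta_a-\E\Delta_a|+\tfrac32\Big|w_a-\frac1n\Big|+\Delta_a\mathbf 1_{a\in\mathcal B}.$$
Summing over $a$ and using the Cauchy-Schwarz inequality gives
$$\E(1-\Phi)\leq2\sqrt{n/N}+\Big(\E|\mathcal B|\sum_a\E\Delta_a^2\Big)^{1/2}\leq8r\big(2L^{-1/2}+2^{-L/4}\big).$$
This is at most $r/4$ because $L$ is large.
\end{proof}

We also have $\E\,d_{TV}(\mu_N,\mu)\leq\frac12\sqrt{2n/N}\leq r/4$. Changing one sample point changes $\Phi$ or $d_{TV}(\mu_N,\mu)$ by at most $1/N$. So by McDiarmid's inequality, outside an event of probability at most $2e^{-Nr^2/8}+e^{-W}\leq3e^{-cW}$, the sample from $\nu$ has no marked pair, and
$$\Phi\geq1-r/2,\qquad d_{TV}(\mu_N,\mu)\leq r/2.$$
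In that case $\mu_N$ and $\nu_N$ have a matching of mass at least $1-r$, whose distortion between $X$ and $Y$ is at most $r$. By~\eqref{birk} and~\eqref{far}, this proves (2).

For (3), sample $X'$ by collapsing the spare points of the sample from $X$. On the same event, the matching defining $\Phi$ has mass at least $\frac12+\frac32r$ on the main points. Passing from $\mu$ to $\mu_N$ leaves mass at least $\frac12+r$, and the distortion between $X'$ and $Y'$ is at most $\frac12-r$. As $3e^{-cW}\leq\frac12-r$, we get $D_N(X',Y')\leq\frac12-r$. With~\eqref{far}, this proves (3).
\end{proof}

\section{Optimality of the bounds}

Finally, we show that the errors in Theorem~\ref{main} have the right order, and that the constants $1$ and $3/2$ are the exact thresholds. For $\lambda\geq0$, let
$$\mathcal E_N(\lambda)=\sup\{d_{GHP}(X,Y)-\lambda D_N(X,Y):X\in\X(\kappa),\ Y\text{ arbitrary}\}.$$

\begin{theorem}\label{sharp}
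Let $\kappa$ be any covering bound.
\begin{enumerate}
\item For all $N\geq1$, $c\beta_N\leq\mathcal E_N(1)\leq C\beta_N$.
\item For all $N\geq1$,
$$c\alpha_N\leq\sup_{X,Y\in\X(\kappa)}|D_N(X,Y)-\square(X,Y)|\leq C\alpha_N.$$
\item Suppose $\kappa(\epsilon)/\log(1/\epsilon)\to\infty$ as $\epsilon\to0$. Then for each fixed $\lambda$, as $N\to\infty$,
$$\mathcal E_N(\lambda)\asymp\begin{cases}1&\text{if }0\leq\lambda<1,\\ \beta_N&\text{if }1\leq\lambda<3/2,\\ \alpha_N&\text{if }\lambda\geq3/2.\end{cases}$$
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{main}. For the lower bounds, put $\epsilon=\alpha_N/2$ or $\epsilon=\beta_N/2$, according to the claim being proved, and let $W=N\epsilon^2$. Then $W<\kappa(\epsilon)$ in the first case and $W<\kappa(\epsilon)\log\kappa(\epsilon)$ in the second. A space with at most $\kappa(\epsilon)$ points that is a union of four sets of diameter at most $\epsilon$ belongs to $\X(\kappa)$. This shows that the examples below are admissible.

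Suppose first that $W$ is at most an absolute constant, so that $\epsilon\leq CN^{-1/2}$. Let $X$ have three points of equal mass at mutual distance $2$, and let $Y$ be a point. Then $d_{GHP}(X,Y)=\square(X,Y)=2/3$, and $d_\pi(M_N^X,M_N^Y)=1-B/N$, where $B$ is the largest multiplicity in the sample from $X$. Given the first $N-1$ points, at most one value of the last makes the three multiplicities equal. So $P(B\geq(N+1)/3)\geq2/3$ for every $N$. Together with the central limit theorem for large $N$, this gives $P(B/N\geq\frac13+cN^{-1/2})\geq2/3$ for all $N$, with some $c\leq1/3$. Hence $D_N(X,Y)\leq\frac23-cN^{-1/2}$, which proves (1) and (2) in this case. The same pair gives $\mathcal E_N(\lambda)\geq\frac23(1-\lambda)$ for all $N$, which is the first case of (3).

We may now assume that $W$ is large. Then (1) follows from Proposition~\ref{logex}(3).

For (2), take $X$, $Y$ and $h$ from Proposition~\ref{parity}, applied with $\epsilon/2$. The bound $e^{-cW}$ need not be smaller than $h$, so we modify these spaces. Let
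$$\widetilde X=X\times\{0,10,30,100\},\qquad\widetilde Y=Y\times\{0,10+\tfrac14,30,1000\}.$$
The second factors are subsets of the line with the uniform measure, and the products have the sum metric and the product measure. Each space has four \emph{layers}, which we number $0,1,2,3$.

Couple the distance matrices of $X$ and $Y$ to agree with probability at least $7/8$, and use the same independent layer numbers for both samples. When the matrices agree, deleting the points in layer $3$ leaves entries that differ by at most $1/4$. By Chebyshev's inequality, the proportion deleted exceeds $\frac14+2N^{-1/2}$ with probability less than $1/8$. Thus
\begin{equation}\label{tilde}
D_N(\widetilde X,\widetilde Y)\leq\tfrac14+2N^{-1/2}.
\end{equation}

\begin{lemma}\label{amplify}
We have $\square(\widetilde X,\widetilde Y)\geq(1+h)/4$.
\end{lemma}
\begin{proof}
Otherwise there is a matching with distortion less than $(1+h)/4$ and mass more than $(3-h)/4>1/2$. It involves at least three layers of $\widetilde X$, and it preserves the gaps between layers to within $1$. The gaps in $\widetilde X$ are $10,20,30,70,90,100$. Those in $\widetilde Y$ are $10+\frac14$, $20-\frac14$, $30$ and three numbers exceeding $900$. So the matching involves exactly the layers $0,1,2$, and relates each only to the layer with the same number. Multiplying by $4$, we obtain matchings $\gamma_i$ of $X$ and $Y$ on sets $S_i$, $i=0,1,2$, with $\sum_i(1-|\gamma_i|)<h$.

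Let $(x,y)\in S_1$. Distances in $X$ and $Y$ are multiples of $h$, so the bound on the distortion gives
$$d(y,y')\leq d(x,x')\ \text{ if }(x',y')\in S_0,\qquad d(x,x')\leq d(y,y')\ \text{ if }(x',y')\in S_2.$$
Let $S$ be the set of pairs $(x,y)\in S_1$ such that $x$ is in the domain of $S_0$ and $y$ is in the range of $S_2$. Taking $x'=x$ in the first inequality and $y'=y$ in the second shows that $S\subset S_0\cap S_2$. Both inequalities therefore hold on $S$, so $\dis S=0$. But
$$\gamma_1(S)\geq|\gamma_1|-(1-|\gamma_0|)-(1-|\gamma_2|)>1-h,$$
which contradicts Proposition~\ref{parity}(2).
\end{proof}

By Lemma~\ref{amplify} and~\eqref{tilde}, $\square(\widetilde X,\widetilde Y)-D_N(\widetilde X,\widetilde Y)\geq h/4-2\epsilon/\sqrt W\geq c\epsilon$. This proves (2).

It remains to prove the last two cases of (3). For either choice of $\epsilon$ we have $4\epsilon>\alpha_N$ and $\epsilon\to0$, so $\kappa(4\epsilon)\leq16W$ for large $N$. The hypothesis on $\kappa$ gives $W/\log(1/\epsilon)\to\infty$, and hence $e^{-cW}=o(\epsilon)$. If $1\leq\lambda<3/2$, Proposition~\ref{logex}(2) gives $\mathcal E_N(\lambda)\geq(\frac32-\lambda)r\geq c(\frac32-\lambda)\beta_N$ for large $N$. If $\lambda\geq3/2$, Proposition~\ref{parity} gives $\mathcal E_N(\lambda)\geq h/2-\lambda e^{-cW}\geq c\alpha_N$ for large $N$.
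\end{proof}

We remark that the growth condition on $\kappa$ is needed in our proof only for the lower bounds with $\lambda>1$. We have not determined the order of $\mathcal E_N(\lambda)$ for $\lambda>1$ when this condition fails.

\end{document}
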